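\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\title{Complete monotonicity and real cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the power $E_{3,5}^{-\beta}$ of the third elementary symmetric polynomial in five variables is completely monotone if and only if $\beta=0$ or $\beta\geq1$. This settles the first open case of the conjecture of Scott and Sokal on elementary symmetric polynomials.

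The main step concerns the critical exponent $\beta=1$. We express the inverse Laplace transform of $1/E_{3,5}$ as a period of a real cubic surface. For four of the five topological types of such surfaces, the period is nonnegative for a general reason. For the fifth type, we find its sign from a rational parametrization and a pencil of symmetric $5\times5$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A smooth function $f$ on $(0,\infty)^n$ is completely monotone if $(-1)^k\partial_{i_1}\cdots\partial_{i_k}f\geq0$ for all $k\geq 0$ and all $i_1,\dots,i_k$. By the Bernstein--Hausdorff--Widder--Choquet theorem, this holds exactly when $f$ is the Laplace transform of a positive measure on $[0,\infty)^n$, see \cite[Theorem 2.2]{SS}.

Let $E_{r,n}$ be the elementary symmetric polynomial of degree $r$ in $n$ variables. Answering a question of Friedrichs and Lewy, Szeg\H o \cite{Sz} proved that the function $E_{n-1,n}(1-t_1,\dots,1-t_n)^{-\beta}$ has nonnegative Taylor coefficients for $\beta\geq1/2$. A similar problem for $E_{2,4}$, due to Lewy and Askey, was solved by Scott and Sokal \cite{SS}. They explained both results by complete monotonicity and conjectured that for $2\leq r\leq n$,
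\begin{equation}\label{conj}
E_{r,n}^{-\beta}\ \text{ is completely monotone}\quad\Longleftrightarrow\quad\beta=0\ \text{ or }\ \beta\geq\frac{n-r}2,
\end{equation}
see \cite[Conjecture 1.11]{SS}.

\subsection{}
Statement \eqref{conj} is known for $r=2$, $r=n-1$, and $r=n$, where $E_{r,n}$ is a quadratic form or a real symmetric determinant \cite{SS}. Kozhasov, Micha\l ek, and Sturmfels proved that the condition in \eqref{conj} is necessary, and that all sufficiently large exponents are admissible \cite[Theorems 6.4 and 6.6]{KMS}. Wei \cite{W} recently proved that $\beta\geq4096n^2$ suffices for every hyperbolic polynomial in $n$ variables, and he records \eqref{conj} as open.

The smallest pair not covered by the exact results is $(r,n)=(3,5)$. We settle this case.

\begin{thm}\label{main}
The function $E_{3,5}^{-\beta}$ is completely monotone on $(0,\infty)^5$ if and only if $\beta=0$ or $\beta\geq1$.
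\end{thm}

In particular, writing $e_k$ for the elementary symmetric polynomials in $t_1,\dots,t_5$, we obtain that all Taylor coefficients of
\[
\frac1{E_{3,5}(1-t_1,\dots,1-t_5)}=\frac1{10-6e_1+3e_2-e_3}
\]
are nonnegative. Our argument uses the geometry of cubic surfaces, and we do not prove \eqref{conj} for other pairs $(r,n)$.

\subsection{}
The inverse Laplace transforms of $E_{3,5}^{-\beta}$ form a family of distributions which is holomorphic in $\beta$. We compute them for large $\Re\beta$ and continue the answer to $\beta=1$. The result is a case of the Herglotz--Petrovsky formula \cite{ABG}: the value at a point $y$ is a period of the cubic surface
\[
S_y=\{E_{3,5}(x)=0,\ x\cdot y=0\}.
\]
Using Klein's construction of real cubic surfaces from the Cayley cubic, we show that this period is nonnegative unless $S_y(\R)$ is homeomorphic to $\R\PP^2$.

In the remaining case, the cycle of integration is a multiple of a root of the lattice $E_6$. We parametrize the pairs consisting of a hyperplane and a root by a quadric. The parametrization is modelled on the theta divisor of the intermediate Jacobian of a cubic threefold, whose points are differences of lines \cite{CG} and whose tangent cone at the origin is the cubic \cite{B}. We verify directly all the properties that we use. The parameters at which the period has the wrong sign lie in a spectrahedral cone. The surfaces corresponding to this cone have 27 real lines, so their real loci are not homeomorphic to $\R\PP^2$.

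\subsection{}
Section \ref{s2} reduces Theorem \ref{main} to an inequality for $\beta=1$ at generic points. In Section \ref{s3}, we study periods of real cubic surfaces. The parametrization is constructed in Section \ref{s4}. Section \ref{s5} treats the spectrahedral cone, and Section \ref{s6} completes the proof.

\section{Preliminaries on the polynomial $E_{3,5}$}\label{s2}

\subsection{}
Denote $P=E_{3,5}$, $P_i=\partial P/\partial x_i$, $P_a=\sum a_iP_i$, and $\one=(1,1,1,1,1)$. Let $P''(x)$ be the Hessian matrix. The signature $\sig$ of a real symmetric tensor is the number of its positive eigenvalues minus the number of negative ones. A property holds at a generic point if it holds outside a semialgebraic set of smaller dimension.

We have
\begin{equation}\label{Pi}
P_i=e_2(x)-x_i\bigl(e_1(x)-x_i\bigr),\qquad \sum_iP_i=3e_2(x).
\end{equation}
Hence the singular points of $X=\{P=0\}\subset\PP^4$ are the five coordinate points. They are nodes. Put $H_y=\{x\mid x\cdot y=0\}$, so that $S_y=X\cap\PP(H_y)$.

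The polynomial $P$ is hyperbolic with respect to $\one$. Let $\Lambda\supset(0,\infty)^5$ be its open hyperbolicity cone, and let $\Lambda^*$ be the interior of the dual cone. We use the following standard facts \cite{Ga}. The polynomial $P$ has no zeros in $\Lambda+i\R^5$, and it is hyperbolic with respect to every point of $\Lambda$. For $x\in\Lambda$, the matrix $P''(x)$ has one positive and four negative eigenvalues. Its off-diagonal entries, which are the sums of three coordinates of $x$, are positive.

For $y\in\Lambda^*$, let $e=e(y)$ be the point where $P$ is maximal on $\Lambda\cap\{x\cdot y=1\}$. Then $\nabla P(e)$ is proportional to $y$, and the quadratic form $P_e$ is negative definite on $H_y$.

\begin{lem}\label{hess}
Let $x\in\R^5$, $P(x)=0$, and $\nabla P(x)=\kappa y$, where all $y_i$ are positive. Suppose that $P''(x)$ is nondegenerate. Then $\sig P''(x)=\pm3$ if $\kappa>0$, and $\sig P''(x)=\pm1$ if $\kappa<0$.
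\end{lem}

\begin{proof}
The matrix $P''(x)$ is traceless, so it is indefinite. We have
\[
P(x+t\one)=t\bigl(3e_2(x)+6e_1(x)t+10t^2\bigr).
\]
If $\kappa>0$, then $e_2(x)>0$, and the two nonzero roots have the same sign. Thus $x$ or $-x$ belongs to $\partial\Lambda$, which gives the first statement.

Let $\kappa<0$, and suppose that $\sig P''(x)=\pm3$. Replacing $x$ by $-x$, we may assume that there is one positive eigenvalue. The vector $x$ and the basis vectors are isotropic, and their pairings $2P_i(x)$ are negative. Hence all basis vectors lie in the same half of the light cone. Therefore all sums of three coordinates of $x$ are nonnegative. Order the coordinates so that $x_1\leq\dots\leq x_5$. Then $x_3\geq0$ and $x_2\geq-x_3$, so
\[
P_1(x)\geq e_2(x_3,x_4,x_5)-x_3(x_3+x_4+x_5)=x_4x_5-x_3^2\geq0.
\]
This contradicts $\kappa<0$.
\end{proof}

\subsection{}
We first reduce the theorem to the critical exponent. Elimination of variables by a partial Laplace transform is used in \cite{SS} and \cite{KMS}. We combine it with Sonine's first finite integral for Bessel functions and with the symmetry of $P$.

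\begin{prop}\label{sonine}
If $P^{-1}$ is completely monotone, then so is $P^{-\beta}$ for every $\beta>1$.
\end{prop}

\begin{proof}
Put $x'=(x_3,x_4,x_5)$, $l=e_1(x')$, $b=e_2(x')/l$, and $w=b^2-e_3(x')/l\geq0$. Then $P=l\bigl((x_1+b)(x_2+b)-w\bigr)$. The binomial series gives
\begin{equation}\label{partial}
P^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty\!\!\int_0^\infty e^{-x_1y_1-x_2y_2}(y_1y_2)^{\beta-1}G_\beta(y_1,y_2;x')\,dy_1dy_2,
\end{equation}
where
\[
G_\beta(y_1,y_2;x')=l^{-\beta}e^{-(y_1+y_2)b}\sum_{k=0}^\infty\frac{(y_1y_2w)^k}{k!\,\Gamma(\beta+k)}.
\]
For every multi-index $\nu$, the function $(-\partial_{x'})^\nu P^{-1}$ is completely monotone in $x_1,x_2$. For large $x_1,x_2$, it is the Laplace transform of the continuous function $(-\partial_{x'})^\nu G_1$. By uniqueness of the Laplace transform, $G_1$ is completely monotone in $x'$ for all $y_1,y_2\geq0$.

For $0\leq s\leq1$, there are $y_1(s)\geq y_2(s)\geq0$ with sum $y_1+y_2$ and product $sy_1y_2$. The beta integral gives
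\[
G_\beta(y_1,y_2;x')=\frac{l^{1-\beta}}{\Gamma(\beta-1)}\int_0^1G_1\bigl(y_1(s),y_2(s);x'\bigr)(1-s)^{\beta-2}ds.
\]
Since $l^{1-\beta}$ is completely monotone, so is $G_\beta$. It remains to use \eqref{partial}.
\end{proof}

\subsection{}
The Riesz kernel of $P$ is the distribution
\[
\mathcal K_\beta(y)=(2\pi)^{-5}\int_{\R^5}e^{(x+iz)\cdot y}P(x+iz)^{-\beta}dz,\qquad x\in\Lambda.
\]
It is independent of $x$, is entire in $\beta$, is supported in $\overline{\Lambda^*}$, and has Laplace transform $P^{-\beta}$, see \cite{ABG}. The next lemma shows that we may ignore the singularities of $\mathcal K_1$.

\begin{lem}\label{sobolev}
If $\mathcal K_1$ is nonnegative outside a real algebraic hypersurface, then it is a positive measure.
\end{lem}

\begin{proof}
The polynomial $P$ has no zeros in the complex unit ball around $\one+iz$. Hence all its derivatives at that point are $O(|P(\one+iz)|)$, uniformly in $z\in\R^5$. By Taylor's formula, $|P(z)|+|\nabla P(z)|=O(|P(\one+iz)|)$. Thus, for $R\geq1$,
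\[
\int_{R\leq|z|\leq2R}\frac{dz}{|P(\one+iz)|^2}\leq\frac{\mathrm{const}}R\int_{S^4}\frac{d\omega}{P(\omega)^2+R^{-2}|\nabla P(\omega)|^2}.
\]
The last integral is $O(R)$. Near a smooth zero of $P$, this follows by taking $P$ as a coordinate. Near a node, the Morse lemma turns $P$ into a nondegenerate quadratic form $Q$ in four variables, and the contribution is at most a constant times
\[
\int_0^1\frac{d\rho}\rho\int_{S^3}\frac{d\omega}{Q(\omega)^2+(R\rho)^{-2}}=O(R).
\]
It follows that $\mathcal K_1$ belongs to the Sobolev space $H^{-1/4}_{loc}$.

Let $\psi\geq0$ be a test function. Choose smooth functions $0\leq\chi_\eta\leq1$ which equal $1$ near the hypersurface, are supported in its $\eta$-neighborhood, and have gradient $O(\eta^{-1})$. This neighborhood has locally volume $O(\eta)$. Hence the norm of $\chi_\eta\psi$ is $O(\eta^{1/2})$ in $L^2$ and $O(\eta^{-1/2})$ in $H^1$. So $\chi_\eta\psi\to0$ in $H^{1/4}$, and $\langle\mathcal K_1,\psi\rangle=\lim\langle\mathcal K_1,(1-\chi_\eta)\psi\rangle\geq0$.
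\end{proof}

\section{Periods of real cubic surfaces}\label{s3}

\subsection{}
Let $H$ be a four-dimensional vector space with a volume form $dz$. Denote by $\Omega$ the contraction of $dz$ with the Euler field. Let $C$ be a cubic form on $H$ defining a smooth surface $S$. Up to the sign of the pairing, the primitive part of $H_2(S,\Z)$ is the lattice $E_6$. Each of its 72 roots is a difference of two skew lines \cite[Chapter 9]{D}.

For $\gamma\in H_2(S,\C)$ and a quadratic form $q$ on $H$, put
\[
\Pi_\gamma(q)=\mathrm{const}\int_\gamma\operatorname{res}\frac{q\,\Omega}{C^2}.
\]
We regard $\Pi_\gamma$ as an element of $\Sym^2H$. We need the following known properties.

\begin{itemize}
\item[(P1)] The map $\gamma\mapsto\Pi_\gamma$ kills the hyperplane class. It identifies the primitive homology with the annihilator of the partial derivatives of $C$ \cite{Gr}.

\item[(P2)] Let $\ell=\{f_1=f_2=0\}$ be a line and $C=f_1g_1+f_2g_2$. For a suitable universal choice of the constant, $\Pi_\ell(q)$ is the Grothendieck residue $\Res[q\,dz/(f_1,g_1,f_2,g_2)]$. This is \cite[Theorem 1.2]{V} combined with the transformation law for residues. By local duality, $\Pi_\ell$ has rank two, and its image is the plane in $H$ corresponding to $\ell$. Consequently, $\Pi_\alpha$ is nondegenerate for every root $\alpha$.

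\item[(P3)] Suppose that $S$ varies near a surface with nodes $x_j$. Let $d_j$ be the corresponding critical values and $\delta_j$ the vanishing cycles. These are mutually orthogonal roots, and the local monodromy is generated by the reflections $s_{\delta_j}$. The tensor $d_j^{1/2}\Pi_{\delta_j}$ is holomorphic, and on $\{d_j=0\}$ it is a nonzero multiple of $x_j\otimes x_j$. If $\gamma$ is orthogonal to all $\delta_j$, then $\Pi_\gamma$ is holomorphic. See \cite{AGV}.
\end{itemize}

If $C$ is real, complex conjugation permutes the lines, and so acts on the roots. We call a root real if it is fixed by this action. By (P2), this means that $\Pi_\alpha$ is real. When a real family crosses a wall of surfaces with one node, the action is multiplied by $s_\delta$. Thus $\delta$ is real on one side of the wall, and on the other side all real roots are orthogonal to $\delta$.

\subsection{}
By the theorem of Schl\"afli and Klein, smooth real cubic surfaces form five deformation classes, which are distinguished by the topology of the real locus, see \cite{ACT}. They all occur among the small perturbations
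\[
C_\epsilon=e_3(z_1,\dots,z_4)+\sum_{j=1}^4\epsilon_jz_j^3
\]
of the Cayley cubic. We say that a surface has type $k$ if it is equivalent to a perturbation with exactly $k$ positive $\epsilon_j$. Its real locus has Euler characteristic $3-2k$. It is $\R\PP^2\sqcup S^2$ for $k=0$, it is $\R\PP^2$ for $k=1$, and it is connected for all $k\geq 1$. For $k=4$, all 27 lines are real.

Hence complex conjugation for $C_\epsilon$ is the product of the $s_{\delta_j}$ with $\epsilon_j<0$. The roots of $E_6$ orthogonal to one, two, three, or four mutually orthogonal roots form the systems $A_5$, $A_3$, $A_1$, and $\varnothing$, respectively. So a surface of type $0$ has no real roots, and a surface of type $1$ has exactly one pair of them.

For a real smooth $C$ and small $\eta>0$, put $\zeta(\omega)=\omega+i\eta\nabla C(\omega)$, $\omega\in S^3$. Then $\operatorname{Im}C(\zeta)>0$. Define
\[
\Phi_C(q)=\int_{\zeta(S^3)}\frac{q\,\Omega}{C^2}=\int_{S^3}\frac{q(\omega)\,d\omega}{(C(\omega)+i0)^2}.
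\]
The substitution $\omega\mapsto-\omega$ shows that $\Phi_C$ is real. The cycle $\zeta(S^3)$ projects to $\PP^3\setminus S$ and depends continuously on $C$. Therefore $\Phi_C=\Pi_\gamma$ for a locally constant primitive class $\gamma$.

\begin{prop}\label{types}
If $C$ has type $k\neq1$, then $\Phi_C$ is negative semidefinite. If $C$ has type $1$, then $\Phi_C$ is a multiple of $\Pi_\alpha$ for a real root $\alpha$, and $\sig\Phi_C=-2$.
\end{prop}

\begin{proof}
We first compute $\gamma$ for $C_\epsilon$. In Morse coordinates near the $j$-th basis vector $\mathbf e_j$, we have $C_\epsilon=\epsilon_j+w_1^2-w_2^2-w_3^2$. Also,
\[
\int_{\R^3}(\epsilon_j+w_1^2-w_2^2-w_3^2+i0)^{-2}dw=-\pi^2(\epsilon_j+i0)^{-1/2}.
\]
Applying the stationary phase expansion and taking real parts, we get
\[
\Phi_{C_\epsilon}=F_0(\epsilon)+\sum_{j:\,\epsilon_j>0}\epsilon_j^{-1/2}F_j(\epsilon).
\]
Here $F_0,\dots,F_4$ are smooth near $0$, and $F_j(0)$ is a negative multiple of $\mathbf e_j\otimes\mathbf e_j$ for $j\geq1$. Compare this with (P3) and use the symmetry in $z_1,\dots,z_4$. After a choice of signs of the $\delta_j$, in each orthant we have
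\[
\gamma=c\sum_{j:\,\epsilon_j>0}\delta_j+\gamma',
\]
where $c>0$, the class $\gamma'$ is orthogonal to all $\delta_j$, and $\Pi_{\gamma'}$ equals $F_0(0)$ at $\epsilon=0$.

The class $\gamma'$ is a combination of the three lines of the Cayley cubic that miss the nodes. At $\epsilon=0$, their periods span a two-dimensional space, have sum zero, and are permuted cyclically by a $3$-cycle. Since $F_0(0)$ is invariant under permutations, $\gamma'=0$. This proves the proposition for $k=0$.

Let $k\geq2$, and let $\epsilon_i,\epsilon_j>0$. Among the four lines tending to the line through the $i$-th and $j$-th nodes, there are $\ell,\ell'$ with $\ell-\ell'=\delta_i+\delta_j$. They are orthogonal to the other two vanishing cycles, so they are real. Let $\epsilon\to0$ with all $|\epsilon_l|$ equal. Both $\Pi_\ell$ and $-\Pi_{\ell'}$ are of the form $\frac12(\Pi_{\delta_i}+\Pi_{\delta_j})+O(1)$, so each has two negative eigenvalues. By (P2), they have rank two. Hence they are negative semidefinite, and they remain so under any real smooth deformation. It remains to notice that $\gamma$ is $c/(k-1)$ times the sum of the classes $\ell-\ell'$ over all such pairs $\{i,j\}$.

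For $k=1$, the class $\gamma$ is a nonzero multiple of a real root. So $\Phi_C$ is nondegenerate, and it suffices to find its signature for $C=z_1^3+\dots+z_4^3$. Integration in polar coordinates gives
\[
\Phi_C(q)=-3\lim_{\eta\to+0}\int_{\R^4}q(z)e^{iC(z)-\eta|z|^2}dz.
\]
The regularized integrals of $e^{it^3}$, $te^{it^3}$, and $t^2e^{it^3}$ over $\R$ are, respectively, positive, nonzero imaginary, and zero. Thus the matrix $\Phi_C(z_iz_j)$ has zero diagonal and equal positive off-diagonal entries. Its signature is $-2$.
\end{proof}

\subsection{}
Equip $H_y$ with the volume form $dx/d(x\cdot y)$, and write $\Phi_y$ for $\Phi_C$ with $C=P|_{H_y}$. We include a proof of the following Herglotz--Petrovsky formula because we need its sign.

\begin{prop}\label{herglotz}
On the set of $y\in\Lambda^*$ such that $S_y$ is smooth,
\[
\mathcal K_1(y)=(2\pi)^{-4}\,\Phi_y(P_{e(y)}).
\]
In particular, $\mathcal K_1(y)\geq0$ if $S_y$ is not of type $1$.
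\end{prop}

\begin{proof}
Put $e=e(y)$ and $q=P_e|_{H_y}$. For large $\Re\beta$, we integrate first over $H_y$ and then, using homogeneity, in the direction of $e$. This gives
\[
\mathcal K_\beta(y)=\frac{(2\pi)^{-4}}{\Gamma(3\beta-4)}\int_{H_y}\bigl(P(e)-q(z)-iC(z)\bigr)^{-\beta}dz.
\]
Deform the contour $z=\rho\omega$ to $z=\rho\zeta(\omega)$. During the deformation, $P(e)$ and $-q(z)$ have positive real parts, and $-iC(z)$ has nonnegative real part, so the integral does not change.

On the new contour, $C(\zeta)\neq0$. Expanding the integrand at $\rho=\infty$, we continue the integral meromorphically in $\beta$, locally uniformly in $y$. The pole at $\beta=1$ comes from the term
\[
-\beta\,(-iC(\zeta))^{-\beta}\,\frac{q(\zeta)}{iC(\zeta)}\,\rho^{2-3\beta}d\rho,
\]
and the polar part is $-\Phi_y(q)/(3\beta-3)$. Since $1/\Gamma(3\beta-4)\sim-(3\beta-3)$, the formula follows. The last statement holds by Proposition \ref{types}, because $q$ is negative definite.
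\end{proof}

\section{A parametrization of the roots}\label{s4}

\subsection{}\label{s41}
We view the periods of $S_y$ as symmetric $5\times5$ matrices $\Pi$ with $\Pi y=0$, so that $\Pi(x_ix_j)=\Pi_{ij}$.

Consider the quadric $\Theta=\{u\in\C^5\mid e_2(u)=2/3\}$. For $u\in\Theta$ and $\lambda\in\C^\times$, put
\begin{equation}\label{param}
p=e_1(u),\qquad\varphi(t)=(p-t)(1+t^2),\qquad y_i=\lambda\varphi(u_i),\qquad\theta_i=\arctan u_i.
\end{equation}
Then $y\cdot d\theta=\lambda\,de_2(u)=0$. Therefore, wherever $y$ is a system of local coordinates on $\Theta\times\C^\times$, the function $y\cdot\theta$ has gradient $\theta$. Its Hessian
\[
\Pi(u,\lambda)=(\partial\theta_i/\partial y_j)
\]
is a nondegenerate element of $\Sym^2H_y$. The inverse form on $H_y$ is the restriction of the Hessian of $\lambda e_2(\tan\theta)$ with respect to $\theta$. In particular, $\Pi^{-1}$ is locally bounded near every real point $(u,\lambda)$.

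Write $\varphi'(t)=-3(t-a)(t-b)$, where $a=\mu+h$, $b=\mu-h$, $\mu=p/3$, and $h^2=\mu^2-1/3$. Let $R(t)=\prod_i(t-u_i)$. Since $e_2(u)=2/3$, the polynomial $R(t)-(t-a)^2(t-b)^2(t+\mu)$ has degree at most two. Evaluating its polar form at $(a,b)$, we obtain
\begin{equation}\label{M}
M:=R(a)-hR'(a)=R(b)+hR'(b)=\tfrac13e_1e_4-\tfrac12e_2e_3-e_5,
\end{equation}
where $e_k=e_k(u)$. Define $D$ by
\begin{equation}\label{D}
h^2D=\tfrac49(1+a^2)(1+b^2)M^2-\tfrac{64}{81}R(a)R(b).
\end{equation}
The hypersurface $\{M=0\}$ is irreducible modulo permutations, since it expresses $e_5$ through the other $e_k$. At its generic point, the $u_i$ are distinct and $hR(a)R(b)\neq0$. So at such a point $dM\neq0$ and $D\neq0$.

\begin{prop}\label{formula}
The function $D$ is a polynomial in $u$, and the map $(u,\lambda)\mapsto y$ is a local isomorphism exactly where $D\neq0$. At such points,
\begin{equation}\label{K}
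\Pi(u,\lambda)(P_k)=K\,y_k,\quad k=1,\dots,5,\qquad\text{where}\quad K=\frac{8M}{27\lambda^2D}.
\end{equation}
\end{prop}

\begin{proof}
Put $N_i=\varphi'(u_i)$ and $L(t)=(p-t)\,d\lambda/\lambda+dp$. Then
\[
dy_i=\lambda N_i\,du_i+\lambda(1+u_i^2)L(u_i).
\]
The relations $\sum du_i=dp$ and $\sum(p-u_i)du_i=0$ say that $\sum\tilde L(u_i)du_i=L(p)\tilde L(p)$ for all polynomials $\tilde L$ of degree at most one. On these polynomials, consider the bilinear form
\[
B(L,\tilde L)=\sum_i\frac{(1+u_i^2)L(u_i)\tilde L(u_i)}{N_i}+L(p)\tilde L(p).
\]
Eliminating the $du_i$, we get
\begin{equation}\label{elim}
B(L,\tilde L)=\sum_j\frac{\tilde L(u_j)\,dy_j}{\lambda N_j},\qquad d\theta_i=\frac{dy_i}{\lambda N_i(1+u_i^2)}-\frac{L(u_i)}{N_i}.
\end{equation}
Up to a nonvanishing factor, the Jacobian is $\prod N_i$ times the determinant of $B$ in the basis $1,t$.

Now use the basis $t-b,\ t-a$. Division with remainder, together with $\sum u_i^2=p^2-4/3$ and $ab=1/3$, gives
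\begin{equation}\label{B}
B_{11}=-\frac{2(1+a^2)M}{3R(a)},\qquad B_{22}=-\frac{2(1+b^2)M}{3R(b)},\qquad B_{12}=-\frac89.
\end{equation}
Thus $R(a)R(b)\det B=h^2D$, which proves the first statement.

Put $\sigma_i=1/(u_i-a)$ and $\tau_i=1/(u_i-b)$. By \eqref{elim}, for $i\neq j$,
\[
\Pi_{ij}=-\frac{B_{22}\sigma_i\sigma_j+B_{11}\tau_i\tau_j-B_{12}(\sigma_i\tau_j+\tau_i\sigma_j)}{9\lambda\det B}.
\]
Fix $k$. Let $T$ be the sum of the numerators over the pairs $i<j$ not containing $k$; the sums below have the same range. Put $r(t)=R(t)/(t-u_k)$ and $G(t)=(t-u_k)r'(t)-r(t)$. Then
\[
\sum\sigma_i\sigma_j=\frac{G'(a)}{2R(a)},\qquad\sum\tau_i\tau_j=\frac{G'(b)}{2R(b)}.
\]
Since $\sigma_i-\tau_i=2h\sigma_i\tau_i$, we also have
\begin{align*}
R(a)R(b)\sum(\sigma_i\tau_j+\tau_i\sigma_j)&=(a-u_k)(b-u_k)\Bigl(r'(a)r'(b)+\frac{r'(a)r(b)-r(a)r'(b)}{2h}\Bigr)\\
&=M\,\frac{G(a)-G(b)}{2h}.
\end{align*}
The last equality follows by substituting the two forms of \eqref{M},
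\[
h(a-u_k)r'(a)=(\mu-u_k)r(a)-M,\qquad h(b-u_k)r'(b)=M-(\mu-u_k)r(b).
\]
Consequently,
\[
R(a)R(b)\,T=M\Bigl(-\frac{(1+b^2)G'(a)+(1+a^2)G'(b)}3+\frac89\cdot\frac{G(a)-G(b)}{2h}\Bigr).
\]
If $G'=\sum_{j=0}^3g_jt^j$, the expression in parentheses is $-\frac43h^2(g_0+\frac19g_2+\frac23\mu g_3)$, as one checks on monomials. In our case $G'=(t-u_k)r''$, so
\[
g_0=-\tfrac43u_k+2u_k^2(p-u_k),\qquad g_2=-6(p+u_k),\qquad g_3=12.
\]
Hence $R(a)R(b)T=-\frac83h^2M\varphi(u_k)$, which is \eqref{K}.
\end{proof}

\subsection{}\label{s42}
We are going to identify $\Pi(u,\lambda)$ with the period of a root. By \eqref{K}, the function $f=y\cdot\theta$ satisfies
\begin{equation}\label{pde}
\bigl(P_a(\partial)f\bigr)(y)=0\qquad\text{for all }a\in H_y.
\end{equation}

The matrix $P''(x)$ is nondegenerate at a generic point of $X$, for example, at $(-2,3,3,3,3)$. So the dual variety $X^*$ is an irreducible hypersurface. Near a generic point of the cone over $X^*$, choose $\kappa=\pm1$ and a solution $x=x(y)$ of $\nabla P(x)=\kappa y$ such that $X^*$ is given by $P(x)=0$. Put $d=2\kappa P(x(y))$. This function is homogeneous of degree $3/2$. Its gradient is $x$, and its Hessian is $\kappa P''(x)^{-1}$.

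\begin{lem}\label{unique}
Near such a point, consider solutions of \eqref{pde} which are homogeneous of degree one and have the form $f=d^sg$, where $s\in\frac12+\Z$ and $g$ is holomorphic and not divisible by $d$. Then $s=3/2$, and $f$ is unique up to a constant factor.
\end{lem}

\begin{proof}
For $a\in H_y$, we have $P_a(x)=0$. So the leading term of \eqref{pde} gives
\[
\bigl(P''(x)a\bigr)\cdot\nabla g+\frac\kappa2\tr\bigl(P''(a)P''(x)^{-1}\bigr)g=0\qquad\text{on }\{d=0\}.
\]
For $a=x$, this reads $y\cdot\nabla g=-\frac54g$. Hence $s=3/2$. The vectors $P''(x)a$ span the tangent space of $\{d=0\}$. Therefore the ratio of two solutions is constant on $\{d=0\}$. A suitable linear combination of them then has a larger exponent $s$, and so vanishes.
\end{proof}

It is convenient to use homogeneous coordinates. Put $\lambda=\varepsilon^3$ and $U=\varepsilon u$. Then
\begin{equation}\label{hom}
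\varepsilon^2=\tfrac32e_2(U),\qquad y_i=\bigl(e_1(U)-U_i\bigr)(U_i^2+\varepsilon^2).
\end{equation}
Let $U$ be a generic point of the cone $\{e_2=0\}$, and put $x_i=1/U_i$. Then $x\in X$, and at $U$ we have
\[
y=-e_5(U)\nabla P(x),\qquad x\cdot dy=\tfrac32\bigl(e_1(U)e_1(x)-3\bigr)\,de_2(U).
\]
So $U\mapsto y$ is a local isomorphism there, and it takes $\{e_2=0\}$ to $\{d=0\}$. Up to a linear function, $y\cdot\theta$ equals $-\sum y_i\arctan(\varepsilon/U_i)$, which is odd in $\varepsilon$. By Lemma \ref{unique}, near this point
\begin{equation}\label{boundary}
\Pi(u,\lambda)\ \text{ is the Hessian of }\ d^{3/2}g,\qquad g\neq0.
\end{equation}

\begin{prop}\label{roots}
There is a real constant $c\neq0$ such that for generic $y$, the equality $\Pi(u,\lambda)=c\,\Pi_\alpha$ defines a bijection between the points $(u,\lambda)$ over $y$ and the roots $\alpha$ of $S_y$. For real $y$, real points correspond to real roots.
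\end{prop}

\begin{proof}
For a locally constant class $\gamma$, the entry $(\Pi_\gamma)_{ij}$ is proportional to the integral of $x_ix_j/(P^2\,x\cdot y)$ against the standard $4$-form over an iterated tube in $\PP^4$. Hence $\partial(\Pi_\gamma)_{ij}/\partial y_k$ is symmetric in $i,j,k$.

Let $\delta$ be the vanishing cycle at a generic point of $X^*$. By (P3), the closed forms $\sum_j(\Pi_\delta)_{ij}dy_j$ contain only half-integer powers of $d$, so they have primitives $\theta^\delta_i$ of the same kind. Since $\Pi_\delta y=0$, the function $y\cdot\theta^\delta$ is homogeneous of degree one and has Hessian $\Pi_\delta$. It satisfies \eqref{pde} by (P1). Lemma \ref{unique} gives $\Pi(u,\lambda)=c\,\Pi_\delta$ near this point. The variety $\Theta\times\C^\times$ is irreducible. By analytic continuation, we obtain a surjection from the generic fiber onto the monodromy orbit of $\delta$.

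This orbit is a root subsystem. Since $X^*$ is irreducible, it contains the vanishing cycles of all isolated singularities of hyperplane sections at smooth points of $X$. For $y=(2,1,1,1,1)$, substitute $x_1=-2t$ and $x_j=t+w_j$ with $w_2+\dots+w_5=0$. The equation of $S_y$ becomes
\[
8t^3+(w_2+w_3)(w_2+w_4)(w_3+w_4)=0,
\]
so $S_y$ has three $A_2$ points. For $y=(2,3,3,3,3)$, the surface $S_y$ has four nodes, which are obtained from $(6,5,-3,-3,-3)$ by permuting the last four coordinates. The subsystem $3A_2$ is maximal in $E_6$ and does not contain four orthogonal roots. Therefore the orbit consists of all roots.

Suppose that two local branches of $(u,\lambda)$ give the same root. Then the corresponding functions $\theta(y)$ differ by a constant vector. Hence $\Theta$ is invariant under a rescaling of the variables $w_j=e^{2i\theta_j}$. In these variables, $\Theta$ is defined by the irreducible polynomial $(e_2(u)-2/3)\prod(1+w_j)$. Its constant term is $-32/3$, and the coefficient of each $w_j$ is $-8/3$. So the rescaling is trivial, and the branches coincide.

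Finally, at $u=\one/\sqrt{15}$ and $\lambda>0$, we have $N_i=-8/15$. The map \eqref{param} is a local isomorphism there, and
\begin{equation}\label{center}
\Pi(u,\lambda)\ \text{ is a negative multiple of }\ (\delta_{ij}-\tfrac15),\qquad K>0.
\end{equation}
The surface $S_{\one}$ is the Clebsch cubic $\sum x_i=\sum x_i^3=0$, whose 27 lines are real. Hence $c$ is real, and the bijection commutes with complex conjugation.
\end{proof}

\subsection{}\label{s43}
Suppose that $(u,\lambda)$ is real and all $y_i$ are positive. Then $\lambda p>0$. The substitution $(u,\lambda)\mapsto(-u,-\lambda)$ preserves $y$ and changes the sign of $\Pi$. So we may assume that $\lambda>0$ and $p>0$. Taking $\varepsilon>0$, we identify such points with the points of the convex cone
\[
\cL=\{U\in\R^5\mid e_1(U)>0,\ e_2(U)>0\}.
\]
We write $y(U)$, $\Pi(U)$, and $K(U)$ accordingly. By \eqref{hom}, all $y_i(U)$ are positive on $\cL$.

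\begin{lem}\label{fold}
Let $U^0$ be a generic point of a real hypersurface in $\cL$ on which $D$ vanishes.
\begin{enumerate}
\item Near $U^0$, we have $\Pi=t\,x\otimes x+O(1)$, where $x=x(U)\neq0$ is real and continuous, and $|t|\to\infty$ as $U\to U^0$. At $U^0$, we have $P(x)=0$ and $\nabla P(x)=\kappa y$, where $\kappa=\lim K/t\neq0$.
\item The restriction of the map $y$ to this hypersurface is an immersion at $U^0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $M\neq0$ at $U^0$. By \eqref{D}, all $N_i$ are nonzero. The form $B$ is degenerate at $U^0$, and it is nonzero because $B(t-a,t-b)=-8/9$. So exactly one eigenvalue of $B$ tends to zero. Let $L$ be the corresponding eigenvector. Formula \eqref{elim} gives the required expansion with $x_i=L(u_i)/N_i$ and with $t$ of order $1/D$. By \eqref{K}, the limit $\kappa$ is nonzero and $\nabla P(x)=\kappa y$. Also $x\cdot y=0$, so $P(x)=0$.

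For (2), consider the projectivization of $y$, which is a map from $\Theta$ to $\PP^4$. The kernel of its differential is the kernel of $\Pi^{-1}$, that is, the line $d\theta\in\R x$. Suppose that this line is tangent to an open piece of the hypersurface. Along its integral curves, the hyperplane $H_y$ is constant.

The surface $S_y$ has finitely many singular points. Indeed, a curve of them would contain a zero of $e_2$. By \eqref{Pi}, this zero would be a coordinate point, and no such point lies in $H_y$. So the direction of $x$ is constant along each integral curve, and $\theta$ moves along a straight segment.

This segment lies in a one-dimensional fiber, which is algebraic in the variables $e^{2i\theta_j}$. Hence $x$ is proportional to a rational vector. By continuity, the direction of $x$ is constant on the whole piece, and so is the direction of $y$. This is impossible, since the kernel of the differential is one-dimensional.
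\end{proof}

In particular, the preimage in $\cL$ of a semialgebraic set of codimension at least two has codimension at least two.

\section{Hyperplane sections with 27 real lines}\label{s5}

\subsection{}
We first describe the chamber containing the Clebsch cubic. Put $z_k=\frac13e_1(y)-y_k$, and let $\cU$ be the set where all $y_k$ and $z_k$ are positive. It is the interior of the cone generated by the permutations of $(1,1,1,0,0)$, so $\cU\subset\Lambda^*$.

Fix $y\in\cU$ and a pair $\{i,j\}$. Put $X_k=\sqrt{s^2+z_k}$. The equation
\begin{equation}\label{seq}
3s+X_i+X_j-\sum_{k\neq i,j}X_k=0
\end{equation}
has a unique real solution $s$, because the left-hand side has positive derivative and takes both signs. Define $x^{ij}$ by $x^{ij}_k=s+X_k$ for $k=i,j$, and $x^{ij}_k=s-X_k$ otherwise. Its $i$-th and $j$-th coordinates are positive, and the others are negative.

We have $e_1(x^{ij})=2s$, and \eqref{Pi} gives $\nabla P(x^{ij})=-y$. Since $x^{ij}$ is analytic in $y$, the matrix $P''(x^{ij})$ is nondegenerate. Put $\Psi_{ij}(y)=P(x^{ij})$. Then
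\begin{equation}\label{Psi}
3\Psi_{ij}=3s^3+X_i^3+X_j^3-\sum_{k\neq i,j}X_k^3,\qquad\nabla\Psi_{ij}=-\tfrac12x^{ij}.
\end{equation}

Let $\cO\subset\cU$ be the set where all $\Psi_{ij}$ are negative. Let $F_{ij}\subset\cU$ be the set where $\Psi_{ij}=0$ and $y_i,y_j$ are strictly smaller than the other three coordinates.

\begin{lem}\label{chamber}
The set $\cO$ is contractible and contains $\one$. For $y\in\cO$, the surface $S_y$ is smooth of type $4$. Each $F_{ij}$ is a connected hypersurface, along which $S_y$ has one node and no other singularities. Up to a set of codimension two, $\partial\cO$ is the union of the $F_{ij}$.
\end{lem}

\begin{proof}
For $y\in\cU$, the points of $\PP^4$ where $\nabla P$ is proportional to $y$ form the intersection of four quadrics $P_a$, $a\in H_y$. It contains the ten points $x^{ij}$, the point $e(y)$, and the five coordinate points. At each of these 16 points, the differentials of the four quadrics are independent. A curve in the intersection would contain a zero of $e_2$, hence a coordinate point, so there is no such curve. By B\'ezout's theorem, there are no other points. Thus the singular points of $S_y$ are the $x^{ij}$ with $\Psi_{ij}=0$, and they are nodes.

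Let $y_1\leq\dots\leq y_5$. Integrating \eqref{Psi} along the segments that interchange two coordinates, we see that $\Psi_{12}$ is the largest of the $\Psi_{ij}$, and strictly so if $y_2<y_3$.

Let $s$ correspond to the pair $\{1,2\}$, and suppose that $s\leq0$. The six numbers $X_3$, $X_4$, $X_5$, $|s|$, $|s|$, $|s|$ are at most $X_2$, and their sum is $X_1+X_2$. So the sum of their cubes is at most $X_2^2(X_1+X_2)\leq X_1^3+X_2^3$. Equality would force two of them to equal $X_2$ and the others to vanish. Therefore
\begin{equation}\label{spos}
s\leq0\quad\Longrightarrow\quad\Psi_{12}>0.
\end{equation}
This holds in $\cU$, and also at the points of $\partial\cU$ with $y_2<y_3$.

Consider a ray $y=\one+tw$ with $e_1(w)=0$ and $w_1\leq\dots\leq w_5$. At $t=0$, all $X_k$ equal $3s$, so $\Psi_{12}<0$. By Euler's identity and \eqref{Psi},
\[
t\,\frac{d\Psi_{12}}{dt}=\frac32\Psi_{12}+s.
\]
By \eqref{spos}, the function $\Psi_{12}$ has positive derivative at each of its zeros. So it has at most one zero on the ray.

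If $w_2<w_3$, such a zero exists, since $\Psi_{12}>0$ at the point where the ray leaves $\cU$. Indeed, if $z_5=0$, then \eqref{seq} forces $s\leq0$. If $y_1=0$ and $s>0$, then $z_1=z_2+\dots+z_5$. By convexity, $X_1^3-s^3\geq\sum_{k\geq2}(X_k^3-s^3)$, so $3\Psi_{12}\geq2X_2^3>0$.

Thus $\cO$ is a cone over a star-shaped set, and $F_{12}$ is a cone over a radial graph with a connected base. The lemma follows, since $S_{\one}$ has type $4$.
\end{proof}

\subsection{}
Let $W$ be the five-dimensional space of real symmetric $5\times5$ matrices $\xi$ with zero diagonal and zero row sums. Equip it with the squared norm $\sum_{i<j}\xi_{ij}^2$. For $U\in\R^5$, put $v_i=\frac13e_1(U)-U_i$ and define a quadratic form on $W$ by
\[
A_U(\xi)=\sum_{i<j}(v_i+v_j)\,\xi_{ij}^2.
\]
Let $\cD$ be the set of $U\in\cL$ such that $A_U$ is positive definite. It is a convex cone containing $\one$.

\begin{lem}\label{pencil}
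\begin{enumerate}
\item The determinant of $A_U$ is a nonzero multiple of the quintic $\frac13e_1e_4-\frac12e_2e_3-e_5$ evaluated at $U$.
\item For $U\in\cL$, the form $A_U$ has at least three positive eigenvalues.
\item If $U\in\cD$ and $v_i<v_j$, then $y_i(U)<y_j(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U=u\in\Theta$ be a generic complex zero of $M$. In the notation of Section \ref{s41}, put $\xi_{ij}=\sigma_i\tau_j+\tau_i\sigma_j$ for $i\neq j$. By \eqref{M}, we have $\sum\sigma_i=-1/h$ and $\sum\tau_i=1/h$. Hence the row sums of $\xi$ vanish. Since $v_i=\mu-u_i$,
\[
(v_i+v_j)\,\xi_{ij}=\frac{2v_i}{v_i^2-h^2}+\frac{2v_j}{v_j^2-h^2}.
\]
So $\xi\neq 0$ belongs to the kernel of $A_U$. The quintic is irreducible in the ring of symmetric polynomials, and therefore it divides $\det A_U$. Both have degree five, and $\det A_{\one}\neq0$.

(2) Write $A_U=\sum v_iA_i$, where $A_i(\xi)=\sum_j\xi_{ij}^2$. Then $\sum A_i$ is twice the identity, so $\tr A_i=2$. The operator $A_i$ has rank three, and the stabilizer of $i$ acts irreducibly on its image. Hence $\tr A_i^2=4/3$, and $\tr A_iA_j=2/3$ for $i\neq j$. Put $V=\sum v_i$. On $\cL$, we have $V>0$ and $\sum v_i^2<2V^2$. Thus
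\[
\tr A_U=2V>0,\qquad\tr A_U^2=\tfrac23\Bigl(V^2+\sum v_i^2\Bigr)<\tfrac12(\tr A_U)^2.
\]
By the Cauchy--Schwarz inequality, there are more than two positive eigenvalues.

(3) Take $\{i,j\}=\{1,2\}$, and put $c_k=v_1+v_2+2v_k$ for $k=3,4,5$. From \eqref{hom},
\[
\frac{y_1-y_2}{v_1-v_2}=v_1^2+v_1v_2+v_2^2+\tfrac32e_2(v)=\frac{3e_2(c)-(v_1-v_2)^2}8.
\]
Let $b_3+b_4+b_5=0$, $g_3=0$, and $g_4=g_5=g$. Define $\xi\in W$ by
\[
\xi_{1k}=g_k+b_k,\qquad\xi_{2k}=g_k-b_k,\qquad\xi_{12}=\xi_{45}=-2g,\qquad\xi_{34}=\xi_{35}=0.
\]
Then
\[
A_U(\xi)=\sum_kc_kb_k^2+3(c_4+c_5)g^2-2(v_1-v_2)gb_3.
\]
For fixed $b_3$, the minimum of the first sum is $b_3^2\,e_2(c)/(c_4+c_5)$. So positive definiteness gives $3e_2(c)>(v_1-v_2)^2$.
\end{proof}

\begin{prop}\label{inside}
For generic $U\in\cD$, the surface $S_{y(U)}$ has type $4$.
\end{prop}

\begin{proof}
Since $\cO$ is contractible, we may identify the root systems of all $S_y$, $y\in\cO$. Let $\alpha_0$ be the root corresponding to the points of $\cL$ near $\one$. Let $\delta_{ij}$ be the vanishing cycle along $F_{ij}$.

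We claim that $\alpha_0$ is not orthogonal to $\delta=\delta_{12}$. By (P3), orthogonality to $\delta_{ij}$ means that $\Pi_{\alpha_0}$ is locally bounded near $F_{ij}$. The function $y\mapsto\Pi_{\alpha_0}$ is equivariant under permutations. So if $\alpha_0$ were orthogonal to $\delta_{12}$, it would be orthogonal to all $\delta_{ij}$. The point $(2,3,3,3,3)$ lies in the closures of $F_{12},\dots,F_{15}$, and the four nodes of the corresponding surface are $x^{12},\dots,x^{15}$. Hence $\delta_{12},\dots,\delta_{15}$ are mutually orthogonal. No root is orthogonal to all of them, which proves the claim.

We may assume that $v_1<\dots<v_5$. These inequalities define a convex subset of $\cD$. Join $U$ to a point near $\one$ by a generic segment $U(t)$ in this subset. By Lemma \ref{pencil}(3), we have $y_1<\dots<y_5$ along the segment. By Lemmas \ref{fold} and \ref{chamber}, the path $y(U(t))$ meets $\partial\cO$ finitely many times, and only at points of $F_{12}$.

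Initially the path lies in $\cO$, and the root corresponding to $U(t)$ is $\alpha_0$. Suppose that just before a meeting with $F_{12}$, the path lies in $\cO$ and the root is $\alpha_0$ or $s_\delta\alpha_0$. Continue the root past this moment along a small half-circle in the complex $t$-plane. It remains nonorthogonal to $\delta$, and it is real by Proposition \ref{roots}.

The root $\delta$ is real in $\cO$. So on the other side of $F_{12}$, all real roots are orthogonal to $\delta$. Therefore the path returns to $\cO$, and the root changes by a power of $s_\delta$. By induction, $y(U)\in\cO$.
\end{proof}

\section{The sign of the Riesz kernel}\label{s6}

\subsection{}
For $U\in\cL$ with $M\neq0$ and $D\neq0$, put
\[
\iota(U)=\sig\Pi(U)+\sgn K(U).
\]

\begin{lem}\label{index}
If $U\in\cL$ is generic and $\iota(U)=\pm3$, then $U\in\cD$.
\end{lem}

\begin{proof}
Consider the segment that starts at $\one$, passes through $U$, and ends on $\partial\cL$. Since $U$ is generic, the segment meets $\{M=0\}$, $\{D=0\}$, and $\partial\cL$ only at generic points. By \eqref{center}, the initial value of $\iota$ is $-3$.

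At a zero of $M$, the tensor $\Pi$ is continuous and nondegenerate, and $K$ changes sign. So $\iota$ changes by $\pm2$. By Lemma \ref{pencil}(1) and (2), there are at most two such zeros, and the part of the segment before the first of them lies in $\cD$.

Next, we show that $\iota$ does not change at a zero of $D$. We use the notation of Lemma \ref{fold}. Since $\Pi^{-1}$ is bounded, three eigenvalues of $\Pi$ have nonzero finite limits. The fourth has the sign of $t$. If $\kappa<0$, then $K$ has the opposite sign, and these two contributions to $\iota$ cancel.

The case $\kappa>0$ does not occur. Indeed, by Lemma \ref{fold}(2), the point $y$ is generic on $X^*$. So $x$ is a node and is the only singular point of $S_y$. If $\kappa>0$, then by Lemma \ref{hess}, it is an isolated point of $S_y(\R)$. One real smoothing then has an additional spherical component, so the two smoothings have types $0$ and $1$. The only real roots near this wall are therefore $\pm\delta$. Hence $\Pi=\pm c\,\Pi_\delta$. But $\Pi_\delta$ is the Hessian of a function $d^{3/2}g$, and so has eigenvalues tending to zero on $H_y$. This contradicts the boundedness of $\Pi^{-1}$.

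It remains to compute $\iota$ near the end of the segment. Choose $\kappa=\pm1$ in Section \ref{s42} so that $x(y)$ is real. By \eqref{boundary}, $\Pi$ is the Hessian of $|d|^{3/2}g$ with a real $g\neq0$. Thus
\[
\Pi=\tfrac34g|d|^{-1/2}x\otimes x\pm\tfrac32|d|^{1/2}\bigl(\kappa gP''(x)^{-1}+x\otimes\nabla g+\nabla g\otimes x\bigr)+O(|d|^{3/2}).
\]
The large eigenvalue has the sign of $g$, and $K$ has the sign of $\kappa g$. On $\{d=0\}$, the vector $y$ is isotropic for $P''(x)^{-1}$, and its orthogonal complement is $x^\perp$. So the form induced by $P''(x)^{-1}$ on $x^\perp/\R y$ has signature $\sig P''(x)$. It follows that
\[
\iota=\sgn(g)\bigl(1+\kappa\pm\sig P''(x)\bigr).
\]
By Lemma \ref{hess}, this number is $\pm1$ or $\pm5$.

We conclude that after the first zero of $M$, the value of $\iota$ is $-1$ or $-5$. After the second zero, if there is one, $\iota$ takes its final value. So $\iota=\pm3$ only in $\cD$.
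\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $P^{-\beta}$ is completely monotone. Then so is
\[
E_{2,4}(x_1,\dots,x_4)^{-\beta}=\lim_{x_5\to\infty}x_5^\beta P^{-\beta}.
\]
By \cite{SS}, the latter function is completely monotone only for $\beta=0$ or $\beta\geq1$. This is the known necessity.

For sufficiency, by Proposition \ref{sonine} and Lemma \ref{sobolev}, it is enough to show that $\mathcal K_1(y)\geq0$ for generic $y\in\Lambda^*$. By Proposition \ref{herglotz}, we may assume that $S_y$ has type $1$.

By Propositions \ref{types} and \ref{roots} and Section \ref{s43}, there are a generic $U\in\cL$ and a real $t\neq0$ such that $y=y(U)$ and $\Phi_y=t\,\Pi(U)$. Since $\sig\Phi_y=-2$, we have $\sig\Pi(U)=-2\sgn t$. Since $e(y)\cdot y=1$, Proposition \ref{herglotz} and formula \eqref{K} give
\[
\mathcal K_1(y)=(2\pi)^{-4}\,t\,K(U).
\]
If this number is negative, then $\iota(U)=-3\sgn t$. By Lemma \ref{index}, we get $U\in\cD$. Then $S_y$ has type $4$ by Proposition \ref{inside}, which is a contradiction. Hence $\mathcal K_1(y)\geq0$. \qed

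\begin{thebibliography}{KMS}

\bibitem[ACT]{ACT} D.~Allcock, J.~Carlson, D.~Toledo, \emph{Hyperbolic geometry and moduli of real cubic surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 69--115.

\bibitem[AGV]{AGV} V.~Arnold, S.~Gusein-Zade, A.~Varchenko, \emph{Singularities of differentiable maps}, Vol.~II, Birkh\"auser, 1988.

\bibitem[ABG]{ABG} M.~Atiyah, R.~Bott, L.~G\aa rding, \emph{Lacunas for hyperbolic differential operators with constant coefficients~I}, Acta Math. \textbf{124} (1970), 109--189.

\bibitem[B]{B} A.~Beauville, \emph{Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\PP^4$}, Lecture Notes in Math. \textbf{947}, Springer, 1982, 190--208.

\bibitem[CG]{CG} C.~H.~Clemens, P.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem[D]{D} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

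\bibitem[Ga]{Ga} L.~G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem[Gr]{Gr} P.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem[KMS]{KMS} K.~Kozhasov, M.~Micha\l ek, B.~Sturmfels, \emph{Positivity certificates via integral representations}, arXiv:1908.04191.

\bibitem[SS]{SS} A.~Scott, A.~Sokal, \emph{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. \textbf{213} (2014), 323--392.

\bibitem[Sz]{Sz} G.~Szeg\H o, \emph{\"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten}, Math. Z. \textbf{37} (1933), 674--688.

\bibitem[V]{V} R.~Villaflor Loyola, \emph{Periods of complete intersection algebraic cycles}, arXiv:1812.03964.

\bibitem[W]{W} D.~Wei, \emph{Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity}, arXiv:2609.31592.

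\end{thebibliography}

\end{document}
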